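\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\def\ra{\rightarrow}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cX{{\mathcal X}}
\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\Bl{\mathrm{Bl}}
\def\Gr{\mathrm{Gr}}
\def\ev{\mathrm{ev}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Stable irrationality of Fano threefolds]{An elementary proof of stable irrationality for Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The specialization method of Voisin \cite{Voisin} and
Colliot-Th\'el\`ene--Pirutka \cite{CTP} has shown that many rationally
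connected varieties are not stably rational. For Fano threefolds it led
to the following theorem of Hassett and Tschinkel \cite[Th.~1]{HT}, of which
we give a short proof:

\begin{theo} \label{theo:main}
A very general smooth complex Fano threefold that is neither rational nor
birational to a cubic threefold is not stably rational.
\end{theo}

Very general cubic threefolds have since been settled, by quite different
means, in \cite{EGFS}.

The original proof links the various families, through degenerations
tailored to each, to conic bundles, quartic del Pezzo fibrations and nodal
double solids. For many families there is a second route, through
Koll\'ar's differential forms on inseparable covers \cite{Kollar}.
It was opened by Totaro \cite{Totaro} for hypersurfaces, and extended to
cyclic covers and weighted hypersurfaces \cite{CTP-cyclic,Okada}, complete
intersections \cite{CL}, and del Pezzo fibrations \cite{KO}; see \cite{Ottem}
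for a recent application. On this route one finds normal forms for the
singularities of the cover, resolves them, and checks that the resolution
is universally $\mathrm{CH}_0$-trivial and that the form extends to it.
One then specializes a decomposition of the diagonal and lets it act on
forms, using cycle classes in positive characteristic.

We keep Koll\'ar's form $\omega$ and dispense with all of these steps.
In characteristic two, near a singular point of $y^2=f(x_1,x_2,x_3)$,
the form is a regular multiple of
$$
\frac{dx_2\wedge dx_3}{f_1}=\frac{1}{f_{12}}\,\frac{df_1}{f_1}\wedge dx_3,
$$
where subscripts on $f$ denote partial derivatives. The right side shows
that $\omega$ is constant along rational curves, even those through the
singularities. On the other hand, in a reduction of a stably rational
variety, two independent generic points are joined by a chain of rational
curves. This one contradiction handles every family. Ten of the eleven
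basic families require only the computation of a canonical class, and the
last requires in addition that one point be checked for smoothness.
Beyond the classification of Fano threefolds, the only theorems we use are
Bertini's and the elimination of indeterminacy on regular surfaces.

Several other ideas are borrowed. The degeneration of a quadric section to a
double cover is Mori's \cite[Ex.~4.3]{Mori}. The specialization of chains
of rational curves is due to Koll\'ar \cite{Kollar-sp} and Madore.
Fiammengo and L\"uders \cite[Props.~2.20 and 3.2]{FL} combine it with
reduction modulo two and with the constancy of forms along rational curves
on {\em smooth} varieties, a criterion they attribute to
Colliot-Th\'el\`ene. The principle that an obstruction need only vanish
over the singular locus is Schreieder's \cite{Sch}, in the setting of
unramified cohomology. What we add is the direct treatment of the singular
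points in Proposition~\ref{prop:form}, and the observation that all the
families fit this pattern. We prove the borrowed statements that we need.
Since Chow groups never appear, we do not recover the further assertion of
\cite{HT} that these threefolds have no decomposition of the diagonal.

\section{The list of cases}
\label{sect:list}

We use the classification of Iskovskikh and Mori--Mukai
\cite[Ch.~12]{IP}, \cite{MM}, together with the classical birational
constructions recorded in \cite{IP}; compare \cite[\S2]{HT}.
It says that, outside the thirteen deformation families below, the general
member of a family of smooth Fano threefolds is rational or birational to a
cubic threefold. We describe the general member $V$ of each of the thirteen,
and write $d(V)=-K_V^3$. `Very general' refers to the coefficients of the
defining equations.

In Picard rank one and index one, we have:
\begin{itemize}
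\item $d(V)=2$: the double cover of $\bP^3$ with sextic branch surface;
\item $d(V)=4,6,8$: complete intersections of types $(4)$, $(3,2)$,
$(2,2,2)$ in $\bP^4$, $\bP^5$, $\bP^6$;
\item $d(V)=10$: the complete intersection of type $(1,1,2)$ in $\Gr(2,5)$.
\end{itemize}
In Picard rank one and index two:
\begin{itemize}
\item $d(V)=8$: the sextic $V_1=\{y^2=f(x_0,x_1,x_2,z)\}\subset\bP(1,1,1,2,3)$;
\item $d(V)=16$: the double cover $V_2$ of $\bP^3$ with quartic branch surface.
\end{itemize}
In higher Picard rank:
\begin{itemize}
\item $d(V)=6$: the double cover of $\bP^1\times\bP^2$ with branch surface
of type $(2,4)$;
\item $d(V)=12$: the divisor of type $(2,2)$ in $\bP^2\times\bP^2$;
\item $d(V)=12,14$: the double covers of $(\bP^1)^3$ and of $\Bl_p(\bP^3)$
with anticanonical branch surface.
\end{itemize}
The last two families are the blowups of $V_1$ and $V_2$ along the
intersection of two members of $|-\frac12K|$. Their very general members are
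birational to very general $V_1$ and $V_2$. It therefore suffices to treat
the eleven families displayed.

\section{Double covers in characteristic two}
\label{sect:two}

Let $k=\overline{\bF}_2$. All differentials in this section are taken over $k$.

Let $Y$ be a smooth irreducible quasi-projective threefold over $k$, $L$ a
line bundle on $Y$, and $f\in H^0(Y,L^2)$. Locally we trivialize $L$, choose
\'etale coordinates $x_1,x_2,x_3$, and write $f_i$ and $f_{ij}$ for the
partial derivatives of $f$. In characteristic two we have $f_{ii}=0$.
A change of trivialization multiplies $f$ by a square, whose derivatives
vanish, so $df$ is a well-defined section of $\Omega^1_Y\otimes L^2$.
Its zeros are the {\em critical points} of $f$. At a critical point $p$, the
Hessian $(f_{ij}(p))$ is an alternating form on $T_pY$, well defined up to a
non-zero scalar. We call $f$ {\em admissible} if it has finitely many critical
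points and its Hessian is non-zero at each.

\begin{lemm} \label{lemm:general}
Let $W\subset H^0(Y,L^2)$ be a finite-dimensional subspace surjecting onto
$L^2\otimes\cO_Y/\mathfrak m_p^3$ for each $p\in Y(k)$. Then a general
$f\in W$ is admissible.
\end{lemm}
\begin{proof}
For each $p$, the six Taylor coefficients $f_i(p)$ and $f_{ij}(p)$, $i<j$,
are independent linear forms on $W$. Hence the pairs $(f,p)$ with $p$ critical
form a closed subset of $W\times Y$ of dimension $\dim W$, and those where
the Hessian also vanishes form one of dimension $\dim W-3$. Project to $W$.
\end{proof}

For admissible $f$, consider the double cover
$$\pi:Z_f=\{y^2=f\}\ra Y$$
inside the total space of $L$. Its singular points are the points over the
critical points of $f$. It is integral, being a generically smooth
hypersurface homeomorphic to $Y$.

We call an integral projective threefold $X_0$ over $k$ a
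{\em reference threefold} if, after removing finitely many smooth points, it
is isomorphic to such a $Z_f$, with $f$ admissible and
$$H^0(Y,K_Y\otimes L^2)\neq 0.$$
No points need to be removed except in \S\ref{subsect:V1}.

\begin{prop} \label{prop:form}
Let $X_0$ be a reference threefold with smooth locus $U$. There is a non-zero
$\omega\in H^0(U,\Omega^2_U)$ with the following property. For a finitely
generated field $F/k$, define
$$
\ev:X_0(F)\ra\Omega^2_{F},\qquad
\ev(a)=\begin{cases} a^*\omega & \text{if } a\in U(F),\\
0 & \text{otherwise.}\end{cases}
$$
Then $\ev\circ\phi$ is constant on $\bP^1(F)$ for every $k$-morphism
$\phi:\bP^1_F\ra X_0$.
\end{prop}
\begin{proof}
We first construct $\omega$, following Koll\'ar. Away from the critical points,
$$\cQ=\operatorname{coker}(df:L^{-2}\ra\Omega^1_Y)$$
is a vector bundle of rank two, and wedging with $df$ identifies
$\bigwedge^2\cQ$ with $K_Y\otimes L^2$. The sheaf $\Omega^1_{Z_f}$ is locally
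generated by $dx_1,dx_2,dx_3,dy$, with the single relation $df=d(y^2)=0$.
Thus $\pi^*\cQ$ is a subbundle of $\Omega^1_{Z_f}$ on the smooth locus.
A non-zero section of $K_Y\otimes L^2$ therefore gives a non-zero two-form
$\omega$ there. It extends to $U$, since only finitely many smooth points
are missing. If the section is locally $s\,dx_1\wedge dx_2\wedge dx_3$, then
$$
\omega=s\,\frac{dx_j\wedge dx_l}{f_i}\quad\text{on }\{f_i\neq0\},
\qquad \{i,j,l\}=\{1,2,3\}.
$$

Next let $p$ be a critical point, and center the coordinates at $p$. As the
Hessian is non-zero, after a general linear change of coordinates
$f_{12},f_{13},f_{23}$ are all invertible near $p$. From $f_{ii}=0$ we get
$df_i\wedge dx_l=f_{ij}\,dx_j\wedge dx_l$. So on a neighborhood $N$ of the
singular point over $p$,
\begin{equation} \label{eq:log}
\omega=\frac{s}{f_{ij}}\,\frac{df_i}{f_i}\wedge dx_l
\quad\text{on }N\cap\{f_i\neq0\},
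\end{equation}
with $s/f_{ij}$ regular on $N$. These three open sets cover $N\cap U$.

Now consider $\phi$. If it sends the generic point to a singular point, then
that point is its whole image and $\ev\circ\phi=0$. Otherwise
$\eta=\phi^*\omega$ is a rational section of the vector bundle
\begin{equation} \label{eq:split}
\Omega^2_{\bP^1_F/k}=\bigl(\Omega^2_F\otimes_F\cO\bigr)\oplus
\bigl(\Omega^1_F\otimes_F\cO(-2)\bigr),
\end{equation}
regular on $\phi^{-1}(U)$. Let $q\in\bP^1_F$ be a closed point mapping to a
singular point, and let $t$ be a uniformizer at $q$. In the notation of
\eqref{eq:log}, we have $\phi^*f_i\neq0$ for some $i$, and $\phi^*x_l$
vanishes at $q$. Write
$$\phi^*f_i=ut^n,\qquad \phi^*x_l=tv,\qquad \phi^*(s/f_{ij})=c,$$
with $u,v,c$ regular at $q$ and $u$ a unit. Then
$$
\eta=c\Bigl(\frac{du}{u}+n\frac{dt}{t}\Bigr)\wedge(v\,dt+t\,dv)
=c\Bigl(\frac{du}{u}\wedge d(tv)+n\,dt\wedge dv\Bigr).
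$$
Hence $\eta$ is regular at $q$. Its pullback to the residue field of $q$ is
zero, because $t$ and $tv$ vanish in that field.

Thus $\eta$ is a global section of \eqref{eq:split}, and
$\ev(\phi(q))=q^*\eta$ for all $q\in\bP^1(F)$. Since $\cO(-2)$ has no
non-zero sections, $\eta$ comes from $\Omega^2_F$, and $q^*\eta$ does not
depend on $q$.
\end{proof}

\section{Chains of rational curves and stable rationality}
\label{sect:chains}

Let $T$ be a scheme over a field $F$. Consider the equivalence relation on
$T(F)$ generated by $\phi(q)\sim\phi(q')$, where $\phi:\bP^1_F\ra T$ is an
$F$-morphism and $q,q'\in\bP^1(F)$. This is Manin's {\em R-equivalence}.
We recall why it specializes \cite{Kollar-sp}.

\begin{lemm} \label{lemm:chain}
Let $A$ be a discrete valuation ring with fraction field $E$ and residue
field $F$, let $\cX$ be a projective $A$-scheme, and let $a,b\in\cX(A)$.
Suppose some $E$-morphism $\bP^1_E\ra\cX_E$ sends $0,\infty$ to $a_E,b_E$.
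Then $a_F$ and $b_F$ are R-equivalent in $\cX_F$.
\end{lemm}
\begin{proof}
A rational map from a regular Noetherian two-dimensional $A$-scheme to a
proper $A$-scheme becomes a morphism after finitely many blowups of closed
points \cite[Tag 0C5H]{Stacks}. We obtain $S\ra\bP^1_A$ and a morphism
$S\ra\cX$. By properness the sections $0,\infty$ lift to $S$, and the lifts
map to $a,b$. So it is enough to show that all $F$-points of $S_F$ are
R-equivalent.

This holds for $\bP^1_A$, and we check that it persists under each
blowup $S''\ra S'$. Every non-constant map $\bP^1_F\ra S'_F$ lifts to
$S''_F$. If two distinct $F$-points of $S''_F$ have the same image, then
that image is the center of the blowup. The center then has residue field
$F$, and both points lie on the exceptional curve $\bP^1_F$.
\end{proof}

Let $R$ be the ring of Witt vectors of $k$. It is a complete discrete
valuation ring with residue field $k$. Its fraction field $K$ has
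characteristic zero and the cardinality of the continuum.

\begin{theo} \label{theo:crit}
Let $\cX$ be a flat projective $R$-scheme whose special fiber $X_0$ is a
reference threefold. Then $\cX_{\overline K}$ is not stably rational.
\end{theo}
\begin{proof}
Suppose it is; in particular, it is integral. Replacing $K$ by a finite
extension and $R$ by its integral closure leaves $X_0$ unchanged, so we may
assume that $X=\cX_K$ is stably rational over $K$. Identify a dense open
subset of $X\times\bP^m$ with an open subset $T\subset\bP^{m+3}_K$. A general
slice $X\times\{\mathrm{pt}\}$ and the first projection give morphisms
$$X^\circ\stackrel{\iota}{\longrightarrow}T\stackrel{\rho}{\longrightarrow}X,$$
whose composition is the inclusion of a dense open subset $X^\circ\subset X$.

The scheme $\cX\times_R\cX$ is flat over $R$ with integral fibers. Its local
ring $A$ at the generic point of $X_0\times X_0$ has maximal ideal generated
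by a uniformizer of $R$. So $A$ is a discrete valuation ring, with fraction
field and residue field
$$E=K(X\times X),\qquad F=k(X_0\times X_0).$$
The two projections define $a,b\in\cX(A)$, and $a_E,b_E$ are distinct points
of $X^\circ(E)$. Restricting $\rho$ to the line through $\iota(a_E)$ and
$\iota(b_E)$ gives a morphism $\bP^1_E\ra X_E$ joining $a_E$ to $b_E$.
By Lemma~\ref{lemm:chain}, the points $a_F,b_F\in X_0(F)$ are R-equivalent.
By Proposition~\ref{prop:form},
$$\mathrm{pr}_1^*\omega=\ev(a_F)=\ev(b_F)=\mathrm{pr}_2^*\omega
\quad\text{in }\Omega^2_{F/k}.$$
But $\Omega^1_{F/k}=M_1\oplus M_2$, where $M_i$ is spanned by the forms from
the $i$-th factor, and $\mathrm{pr}_i^*\omega$ is a non-zero element of
$\bigwedge^2M_i$. This is a contradiction.
\end{proof}

\section{Double covers and quadric sections}
\label{sect:lift}

We pass from $K$ to $\bC$ as follows. Call a tuple {\em generic} if its entries
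are algebraically independent over $\bQ$.

\begin{lemm} \label{lemm:generic}
Every point of $k^n$ lifts to a generic point of $R^n$. If a family of
projective schemes over $\bA^n_{\bQ}$ has a fiber over a generic point of
$K^n$ that is not stably rational over $\overline K$, then its very general
complex fiber is not stably rational.
\end{lemm}
\begin{proof}
Each residue class in $R$ is uncountable, so we can lift the entries in turn,
each transcendental over the preceding ones. The generic points of $\bC^n$
form the complement of countably many hypersurfaces. If $c\in K^n$ and
$c'\in\bC^n$ are generic, the isomorphism $\bQ(c)\simeq\bQ(c')$ extends to
$\overline K\simeq\bC$, since both fields are algebraically closed of the
same uncountable transcendence degree. It carries one fiber to the other.
\end{proof}

\begin{theo} \label{theo:families}
Let $P\subset\bP^N_{\bZ}$ be a closed subscheme, smooth over $\bZ$ with
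geometrically irreducible fibers, and let $H$ be the hyperplane class.
\begin{itemize}
\item[(a)] Suppose that $P_k$ has dimension three and that $K_P+2H$ has a
non-zero section on $P_k$. Then the double cover of $P_{\bC}$ branched along a
very general quadric section is not stably rational.
\item[(b)] Let $m\ge0$ and $d_1,\ldots,d_m\ge1$. Suppose that $P_k$ has
dimension $m+4$ and that
$$K_P+(d_1+\cdots+d_m+3)H$$
is globally generated on $P_k$. Then the intersection of $P_{\bC}$ with very
general hypersurfaces of degrees $d_1,\ldots,d_m,2$ is not stably rational.
\end{itemize}
\end{theo}
\begin{proof}
Let $Y\subset\bP^N_k$ be a smooth irreducible threefold and $L=\cO_Y(1)$.
At each point, $Y$ has local coordinates $\ell_i/\ell_0$, $i=1,2,3$, with
$\ell_0,\ldots,\ell_3$ linear. The products $\ell_i\ell_j$, $0\le i,j\le3$,
span $L^2\otimes\cO_Y/\mathfrak m^3$. By Lemma~\ref{lemm:general}, a general
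quadratic form $\bar f$ is therefore admissible on $Y$.

For (a), take $Y=P_k$ and lift $\bar f$ to a form $f$ over $R$ with generic
coefficients. The double cover $y^2=f$ is finite and flat over $P_R$, and its
special fiber is the reference threefold $Z_{\bar f}$. Apply
Theorem~\ref{theo:crit} and Lemma~\ref{lemm:generic}.

For (b), Bertini's theorem gives forms $\bar e_1,\ldots,\bar e_m,\bar g$ of
degrees $d_1,\ldots,d_m,1$ cutting out a smooth irreducible threefold
$Y\subset P_k$. By adjunction and our hypothesis, $K_Y\otimes L^2$ has a
non-zero section. Choose $\bar f$ admissible on $Y$, and lift all these forms
to $R$ so that the tuple of all their coefficients is generic. In the total
space of $\cO(1)$ over $P_R$, put
$$\cX=\{e_1=\cdots=e_m=0,\quad g=2y,\quad y^2=f\}.$$
This is finite over $P_R$, hence projective. Its special fiber is the
reference threefold $Z_{\bar f}$. That fiber has codimension $m+2$, so the
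$m+2$ equations reduce to a regular sequence along it and $\cX$ is flat over
$R$. Over $K$ we eliminate $y$ and find
$$\cX_K=\{e_1=\cdots=e_m=g^2-4f=0\}\subset P_K.$$
The substitution $(e_i,g,f)\mapsto(e_i,g,g^2-4f)$ is invertible over $\bQ$, so
these equations have generic coefficients. We conclude as in (a).
\end{proof}

In the remaining sections we go through the list of \S\ref{sect:list}.
Each $P$ is taken with its standard model over $\bZ$ and embedded by the
complete system $|H|$. In each case, every section of $2H$ on $P_{\bC}$ is
the restriction of a quadratic form. For the homogeneous varieties this is
the classical projective normality; for $\Bl_p(\bP^3)$ see
\S\ref{subsect:anti}.

\section{Fano threefolds of index one}

\subsection{$d(V)=2$: Sextic double solids}
Apply Theorem~\ref{theo:families}(a) to $P=\bP^3$ and $H=\cO(3)$, for which
$K_P+2H=\cO(2)$.

\subsection{$d(V)=4,6,8,10$: Complete intersections}
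Apply Theorem~\ref{theo:families}(b) with the following data:
$$
\begin{array}{c|cccc}
d(V) & P & H & (d_1,\ldots,d_m) & K_P+(\sum d_i+3)H\\
\hline
4 & \bP^4 & \cO(2) & \text{none} & \cO(1)\\
6 & \bP^5 & \cO(1) & (3) & \cO\\
8 & \bP^6 & \cO(1) & (2,2) & \cO\\
10 & \Gr(2,5) & \cO(1) & (1,1) & \cO
\end{array}
$$

\section{Fano threefolds of index two}

\subsection{$d(V)=8$: Weighted sextics} \label{subsect:V1}
Here the base of the double cover is singular, so we use
Theorem~\ref{theo:crit} directly. Let $x_0,x_1,x_2,z,y$ have weights
$1,1,1,2,3$. Let $Y$ be the complement of the vertex in $\bP(1,1,1,2)_k$.
It is covered by the charts $\{x_i\neq0\}\simeq\bA^3$, and $K_Y=\cO(-5)$.
For $L=\cO(3)$, the bundle $K_Y\otimes L^2=\cO(1)$ has non-zero sections.

On each chart, the forms of weighted degree six include all polynomials of
degree at most two in the three coordinates. By Lemma~\ref{lemm:general}, we
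can choose an admissible sextic $\bar f(x_0,x_1,x_2,z)$ in which $z^3$ has
coefficient $c\neq0$. The hypersurface
$$X_0=\{y^2=\bar f\}\subset\bP(1,1,1,2,3)_k$$
is the union of $Z_{\bar f}$ and the single point $x_0=x_1=x_2=0$, $y^2=cz^3$.
This point lies in the chart $\{yz\neq0\}$. Since $y/z$ has weight one,
setting $y=z=w$ identifies the chart with $\bA^3\times\bG_m$. There $X_0$ is
defined by $w^2-\bar f(x_0,x_1,x_2,w)$, whose derivative in $w$ at our point
is $cw^2\neq0$. So $X_0$ is smooth of dimension three at this point, and is a
reference threefold.

Lift $\bar f$ to a sextic $f$ over $R$ with generic coefficients. The scheme
$$\cX=\Proj R[x_0,x_1,x_2,z,y]/(y^2-f)$$
is flat and projective over $R$, with special fiber $X_0$. By
Theorem~\ref{theo:crit} and Lemma~\ref{lemm:generic}, a very general $V_1$ is
not stably rational.

\subsection{$d(V)=16$: Quartic double solids}
Apply Theorem~\ref{theo:families}(a) to $P=\bP^3$ and $H=\cO(2)$, for which
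$K_P+2H=0$.

\section{Higher Picard rank}

\subsection{$d(V)=6$: Double covers of $\bP^1\times\bP^2$}
Apply Theorem~\ref{theo:families}(a) with $H=\cO(1,2)$, for which
$K_P+2H=\cO(0,1)$.

\subsection{$d(V)=12$: Divisors in $\bP^2\times\bP^2$}
Apply Theorem~\ref{theo:families}(b) with $H=\cO(1,1)$ and $m=0$, for which
$K_P+3H=0$.

This deformation family also has special members, treated separately in
\cite{HT}: the double covers of the flag variety
$P\subset\bP^2\times\bP^2$ with anticanonical branch surface. For these
$K_P+2H=0$, so Theorem~\ref{theo:families}(a) applies.

\subsection{$d(V)=12,14$: Double covers of $(\bP^1)^3$ and $\Bl_p(\bP^3)$}
\label{subsect:anti}
For $P=(\bP^1)^3$ take $H=\cO(1,1,1)$. For $P=\Bl_p(\bP^3)$, with
$p=[1,0,0,0]$, take the embedding in $\bP^8$ by the quadrics through $p$.
In the second case, the sections of $2H$ are spanned by the quartic monomials
of degree at most two in $x_0$, and each of these is a product of two
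quadratic monomials vanishing at $p$. In both cases $K_P+2H=0$, and
Theorem~\ref{theo:families}(a) applies.

This exhausts the list of \S\ref{sect:list} and proves
Theorem~\ref{theo:main}. \qed

\begin{thebibliography}{CTP16b}

\bibitem[CL17]{CL}
A.~Chatzistamatiou and M.~Levine,
Torsion orders of complete intersections,
{\em Algebra Number Theory} 11 (2017), 1779--1835.

\bibitem[CTP16a]{CTP}
J.-L. Colliot-Th\'el\`ene and A.~Pirutka,
Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable,
{\em Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 371--397.

\bibitem[CTP16b]{CTP-cyclic}
J.-L. Colliot-Th\'el\`ene and A.~Pirutka,
Cyclic covers that are not stably rational,
{\em Izv. Math.} 80 (2016); arXiv:1506.00420.

\bibitem[EGFS25]{EGFS}
P.~Engel, O.~de Gaay Fortman, and S.~Schreieder,
Matroids and the integral Hodge conjecture for abelian varieties,
arXiv:2507.15704.

\bibitem[FL26]{FL}
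E.~Fiammengo and M.~L\"uders,
Stably $\bA^1$-connected varieties that are not $\bA^1$-connected,
arXiv:2612.25123.

\bibitem[HT19]{HT}
B.~Hassett and Yu.~Tschinkel,
On stable rationality of Fano threefolds and del Pezzo fibrations,
{\em J. Reine Angew. Math.} 751 (2019), 275--287; arXiv:1601.07074.

\bibitem[IP99]{IP}
V.~A. Iskovskikh and Yu.~G. Prokhorov,
{\em Fano varieties}, Algebraic Geometry V,
Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[Kol95]{Kollar}
J.~Koll\'ar, Nonrational hypersurfaces,
{\em J. Amer. Math. Soc.} 8 (1995), 241--249.

\bibitem[Kol04]{Kollar-sp}
J.~Koll\'ar, Specialization of zero cycles,
{\em Publ. Res. Inst. Math. Sci.} 40 (2004), 689--708.

\bibitem[KO17]{KO}
I.~Krylov and T.~Okada,
Stable rationality of del Pezzo fibrations of low degree over projective spaces,
arXiv:1701.08372.

\bibitem[Mor75]{Mori}
S.~Mori, On a generalization of complete intersections,
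{\em J. Math. Kyoto Univ.} 15 (1975), 619--646.

\bibitem[MM81]{MM}
S.~Mori and S.~Mukai,
Classification of Fano $3$-folds with $B_2\ge2$,
{\em Manuscripta Math.} 36 (1981), 147--162; erratum, 110 (2003), 407.

\bibitem[Oka19]{Okada}
T.~Okada, Stable rationality of cyclic covers of projective spaces,
{\em Proc. Edinb. Math. Soc.} 62 (2019), 667--682.

\bibitem[Ott26]{Ottem}
J.~C. Ottem,
A remark on cohomological and Chow decompositions of the diagonal,
arXiv:2611.31152.

\bibitem[Sch19]{Sch}
S.~Schreieder, On the rationality problem for quadric bundles,
{\em Duke Math. J.} 168 (2019), 187--223.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, {\em The Stacks Project},
\texttt{stacks.math.columbia.edu}.

\bibitem[Tot16]{Totaro}
B.~Totaro, Hypersurfaces that are not stably rational,
{\em J. Amer. Math. Soc.} 29 (2016), 883--891.

\bibitem[Voi15]{Voisin}
C.~Voisin, Unirational threefolds with no universal codimension $2$ cycle,
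{\em Invent. Math.} 201 (2015), 207--237.

\end{thebibliography}
\end{document}
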